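\documentclass[jcp,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Tunneling conductivity of dilute attractive colloids from their osmotic pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When conducting colloids are dispersed in an insulator, the current has to tunnel across the gaps between them, and the conductivity $\sigma$ depends exponentially on their arrangement. Simulations and effective medium theory indicate that at low volume fraction $\phi$ a short-range attraction acts through its stickiness and enhances $\sigma$. Here we treat the dilute regime without approximations, for hard spheres with any finite-range tail. We prove that the critical distance, which fixes $\ln\sigma$ at short tunneling lengths, is that of an ideal gas with the same osmotic pressure $\Pi$, shifted by $-2\gamma/\Pi$, where $\gamma$ is the surface tension of the fluid at a wall. The error is of order $\phi^{4/3}$ particle diameters. This gives two exact corrections to the ideal-gas law, with no constant other than the percolation threshold of penetrable spheres. The first depends only on the stickiness, but its sign is opposite to that of effective medium theory. At fixed tunneling length we prove that $\sigma$ itself equals the conductivity of the ideal gas at the same pressure, up to a factor $1+O(\phi)$. It follows that attraction lowers the conductivity of every sufficiently dilute composite.
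\end{abstract}

\maketitle

\section{Introduction}

Interparticle forces offer a way of tuning a conductor-insulator composite without changing its composition. Since the conductance between two fillers decays exponentially with their separation, a small rearrangement can change the conductivity $\sigma$ by orders of magnitude. This is usually described by the critical path approximation (CPA), in which $\sigma$ is set by the smallest distance $r_c$ at which the fillers form an infinite cluster \cite{AHL,Ambrosetti}.

Nigro, Grimaldi, Miller, Ryser, and Schilling \cite{Nigro} studied this problem for square-well fluids by simulation, by the CPA, and by an effective medium approximation (EMA). They found that the stickiness controls $\sigma$ at low volume fraction $\phi$, while the well depth takes over at larger $\phi$. At low $\phi$, both their simulations and their EMA show $\sigma$ growing with the stickiness. Larger enhancements were later found in colloidal gels \cite{Gel}.

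The underlying percolation problem has a longer history. Bug \textit{et al.} \cite{Bug} observed in simulations that attraction can move the threshold in either direction, depending on the connectivity range. Even for hard spheres, the threshold is known numerically to depend nonmonotonically on the ratio of core to connectivity range \cite{Cherry}. The analytical theories rely on integral-equation closures, truncated series, or a treelike network \cite{Closures}. Their errors are not controlled when the connectivity range is large compared with the core, because loops are then abundant. The rigorous results for interacting particles that we know of give conditions for the presence or absence of percolation, but no expansion of the threshold \cite{Gibbs}. The CPA has been made rigorous for Poisson-distributed sites \cite{Faggionato}.

In this article we determine the effect of the interaction on a dilute composite exactly. We do not compute the threshold of any model. Instead we transform the fluid continuously into an ideal gas, along a path on which the spanning probability barely changes. This yields the first two interaction corrections to $r_c$ and to the exponent of $\sigma$, with a bound on the remainder. It proves that stickiness governs the leading correction, as proposed in Ref.~\onlinecite{Nigro}, and shows that the sign of that correction is the reverse of the EMA one.

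The proof uses three known ideas: the reading of the Mayer series as a gas of clusters with signed weights \cite{Zessin}, the comparison of pivotal probabilities by local rearrangement \cite{AG}, and the counting of disjoint paths by random deletion \cite{ACCFR}.

\section{Model}
\label{sec:model}

We consider spheres of diameter $D$ with a radial pair potential $u$ such that
\begin{equation}
u(r)=+\infty\ \ (r\le D),\qquad u(r)\ge-\epsilon,\qquad u(r)=0\ \ (r>b\equiv\lambda D).
\end{equation}
Hard spheres (HS) and the square well (SW) of depth $\epsilon$ are special cases. Let $\beta$ be the inverse thermal energy and $\epsilon^*=\beta\epsilon$. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $\lambda$ and $\epsilon^*$ unless stated otherwise, and may change from line to line. We shall need the moments of the Mayer function $f=e^{-\beta u}-1$,
\begin{equation}
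m_j=D^{-j-1}\int_0^\infty r^jf(r)\,dr .
\end{equation}
The second virial coefficient is $B_2=-2\pi D^3m_2$.

The fluid is in grand canonical equilibrium at activity $z$ in a periodic cube of side $L$. The density $\rho$, the volume fraction $\phi=\pi\rho D^3/6$, and the osmotic pressure $\Pi$ refer to $L\to\infty$. We write $p=\beta\Pi$.

Two planes $E_-$ and $E_+$, parallel to a face of the cube and $L/2$ apart, serve as electrodes. They do not affect the fluid. Each particle is joined to every other particle and to both electrodes by the conductance
\begin{equation}
g(r)=\exp[-2(r-D)/\xi],
\end{equation}
where $r$ is measured from particle centers and $\xi$ is the tunneling length. The conductance of a configuration $\omega$ is
\begin{equation}
\label{G}
G(\omega)=\min_V\sum_{\text{bonds }vv'}g(r_{vv'})(V_v-V_{v'})^2,\qquad V_{E_-}=0,\quad V_{E_+}=1 .
\end{equation}
The dimensionless conductivity is $\sigma_L=D\langle G\rangle/4L$. By $\sigma$ we mean its lower limit or its upper limit as $L\to\infty$. All statements hold for either choice, made consistently. The same quantity for an ideal (Poisson) gas of density $\rho$ is $\sigma_{\rm id}(\rho)$.

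The critical distance $r_c$ is the infimum of the $r$ for which joining all centers within distance $r$ gives an infinite cluster with positive probability. For the ideal gas, $\pi\rho r_c^3/6$ is a constant $\eta_c$, numerically $\eta_c\simeq0.3419$ \cite{Lorenz}.

We use the following published results.

(i) Because of the hard core, the Boltzmann factor for adding a particle is at most $K=\exp[(2\lambda+1)^3\epsilon^*]$. The Ursell functions $U_n$, with $U_1=1$ and $U_2=f$, vanish unless their arguments are connected by steps of length at most $b$. The tree-graph inequality \cite{PY} gives
\begin{equation}
\label{tree}
\frac1{n!}\int|U_n(0,x_2,\dots,x_n)|\,dx_2\cdots dx_n\le(Cb^3)^{n-1}.
\end{equation}
For small $zb^3$, the partition function with any position-dependent activity $0\le\zeta\le z$ therefore satisfies $\ln\Xi[\zeta]=\sum_n\frac1{n!}\int U_n\prod_i\zeta(x_i)\,dx_i$. The fluid has a unique local limit as $L\to\infty$ \cite{Ruelle}.

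(ii) In an ideal gas with $r<r_c$, the probability that a cluster joins a given ball to distance $H$ decays exponentially in $H$ \cite{Penrose}.

(iii) In an ideal gas with $r>r_c$, a large cube of side $L$ contains at least $c_1L^2$ particle-disjoint crossings between two opposite faces, with probability at least $1-e^{-c_2L^2}$. Here $c_1,c_2>0$ depend on $\rho$ and $r$ \cite{Tanemura}.

\section{Results for the conductivity}
\label{sec:results}

Our first result concerns the regime of short tunneling lengths, in which the CPA is used.

\begin{theorem}
\label{th1}
There are $\phi_0>0$ and $C$ such that, for $\phi<\phi_0$, the lengths
\begin{equation}
\label{main}
\frac{r_\pm}{D}=\Big(\frac{\eta_c}{\phi}\Big)^{1/3}(1+4m_2\phi)-6m_3\phi\pm C\phi^{4/3}
\end{equation}
satisfy $r_-\le r_c\le r_+$ and
\begin{equation}
\label{cpa}
M^{-1}g(r_+)\le\sigma\le M\,g(r_-)\qquad\text{for all }\xi\le D,
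\end{equation}
where $M$ depends on $\phi$ and on the potential but not on $\xi$.
\end{theorem}

Thus $r_c$ and the limit points of $D-(\xi/2)\ln\sigma$ as $\xi\to0$ have the same expansion. Its terms have a thermodynamic meaning. First, $p=\rho[1-12m_2\phi+O(\phi^2)]$. Second, the surface tension $\gamma$ at a hard wall, with the dividing surface at the closest approach of the centers, is given to leading order by \cite{Bellemans}
\begin{equation}
\label{Gamma}
\beta\gamma\simeq\Gamma\equiv\frac{z^2}{8}\int|y|f(|y|)\,dy=\frac\pi2z^2D^4m_3 .
\end{equation}
Hence Eq.~\eqref{main} is equivalent to
\begin{equation}
\label{thermo}
r_c=\Big(\frac{6\eta_c}{\pi\beta\Pi}\Big)^{1/3}-\frac{2\gamma}{\Pi}+O(D\phi^{4/3}).
\end{equation}

The second result holds at fixed $\xi$ and includes the prefactor of $\sigma$.

\begin{theorem}
\label{th2}
If $\phi e^{2b/\xi}\le c$, then
\begin{equation}
\label{pressure}
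\Big|\ln\frac{\sigma}{\sigma_{\rm id}(\beta\Pi)}\Big|\le C\phi\,e^{2b/\xi}.
\end{equation}
Moreover, let two fluids with the same $D$ and $\phi$ have virial coefficients $B_2<B_2'$ and conductivities $\sigma$ and $\sigma'$. For every fixed $\xi$,
\begin{equation}
\label{sign}
\phi^{-1}\ln(\sigma'/\sigma)\to+\infty\qquad\text{as }\phi\to0 .
\end{equation}
\end{theorem}

Equation~\eqref{sign} shows that the change of pressure dominates the error in Eq.~\eqref{pressure}. In particular, any added attraction lowers $\sigma$ at small enough $\phi$.

For the square well, define the inverse stickiness by $1/4\tau=(\lambda^3-1)(e^{\epsilon^*}-1)$. This agrees with the $\tau$ of Ref.~\onlinecite{Nigro} in the adhesive limit. Let $\mu=3(\lambda^4-1)/[4(\lambda^3-1)]$ be the mean separation within the well, in units of $D$. Then $m_2=-1/3+1/12\tau$ and $m_3=-1/4+\mu/12\tau$, so that
\begin{equation}
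\label{SW}
\frac{r_c^{\rm SW}-r_c^{\rm HS}}{D}=\frac{\phi}{3\tau}\Big[\Big(\frac{\eta_c}{\phi}\Big)^{1/3}-\frac{3\mu}2\Big]+O(\phi^{4/3}).
\end{equation}
The leading term depends on the well only through $\tau$, and it is positive. The range enters at order $\phi$. At equal $\tau$ the wider well has the smaller $r_c$, contrary to what was found at intermediate densities \cite{Nigro}.

The EMA of Ref.~\onlinecite{Nigro} replaces $r_c$ by the distance $r^*$ within which a particle has two neighbors on average. With the low-density pair correlation $e^{-\beta u}$, this gives $r^*/D\simeq(4\phi)^{-1/3}(1-4m_2\phi)$. The relative correction has the same size as in Eq.~\eqref{main} and the opposite sign. The reason is that the EMA counts a bound partner as a useful neighbor. When $r_c\gg D$, however, two bound particles reach almost the same neighbors and act as a single node, so binding depletes the network.

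The bracket in Eq.~\eqref{SW} changes sign at $\phi=8\eta_c/27\mu^3\simeq0.10/\mu^3$, independently of $\tau$. This is an extrapolation outside the proven range. It is consistent with Ref.~\onlinecite{Nigro}, where the enhancement concerns critical gaps of about $0.2D$ or less. To indicate the size of the remainder there, Eq.~\eqref{main} gives $r_c/D\simeq1.353$ for hard spheres at $\phi=0.125$, against $1.371$ in the simulations of Ref.~\onlinecite{Gel}.

Finally, solving $r_c=r$ for $\phi$ gives the threshold at a fixed connectivity range $r\gg D$:
\begin{equation}
\label{threshold}
\phi_c\frac{r^3}{D^3}=\eta_c\Big[1+12\eta_cm_2\frac{D^3}{r^3}-18\eta_cm_3\frac{D^4}{r^4}+O\Big(\frac{D^5}{r^5}\Big)\Big].
\end{equation}
For hard spheres the corrections in the bracket are $-4\eta_c(D/r)^3+\frac92\eta_c(D/r)^4$. A small core therefore strictly lowers the threshold, which is the initial descent seen numerically \cite{Cherry}.

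\section{Interpolation to the ideal gas}
\label{sec:interp}

We declare each fluid particle conducting with probability $t$, independently, and insulating otherwise. We also add an independent ideal gas of conducting particles with density $a$. From now on $\omega$ is the set of conducting particles. The composite corresponds to $(t,a)=(1,0)$ and the ideal gas to $t=0$.

The insertion identity \cite{NZ} for this mixture is
\begin{equation}
\label{GNZ}
\Big\langle\sum_{x\in\omega}\Phi(x,\omega\setminus x)\Big\rangle=\int dx\,\langle\kappa(x)\Phi(x,\omega)\rangle,\qquad
\kappa(x)=a+tz\,e^{-\beta\sum_yu(|x-y|)},
\end{equation}
where $y$ runs over all fluid particles. Thus $\kappa(x)=tz+a$ unless a fluid particle lies within $b$ of $x$. The analogous identity holds for the insulating particles, and both hold conditionally on the particles outside any region. In particular, conditional $n$-point densities are at most $(Kz+a)^n$.

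For a finite set $Y$, let $\nabla_YF=F(\omega\cup Y)-F(\omega)$. Define
\begin{equation}
p_t=L^{-3}\{\ln\Xi[z]-\ln\Xi[(1-t)z]\}.
\end{equation}
A dot denotes $\partial_t$. By Eq.~\eqref{tree}, $p_0=0$ and $\dot p_t=z[1+O(zb^3)]$. Also $p_1\to p$ exponentially fast in $L$, because the terms of the two Mayer series coincide for $nb<L/2$.

\begin{lemma}
\label{lem1}
If $|F(\omega)|$ grows at most linearly with the number of particles, then $\partial_a\langle F\rangle=\int dx\,\langle\nabla_xF\rangle$ and
\begin{equation}
\label{russo}
\partial_t\langle F\rangle=\dot p_t\,\partial_a\langle F\rangle+\sum_{n\ge2}\mathcal R_n,\qquad
\mathcal R_n=\frac{z^n}{n!}\int dX\,U_n(X)\sum_{\emptyset\ne Y\subset X}\dot w_Y\,\langle\nabla_YF-\nabla_{y}F\rangle .
\end{equation}
Here $X=(x_1,\dots,x_n)$, $y$ is the point of $Y$ with the lowest label, and $w_Y=t^{|Y|}(1-t)^{n-|Y|}$ satisfies $\sum_Y|\dot w_Y|\le2n$.
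\end{lemma}

\begin{proof}
Take first $F=\prod_{x\in\omega}h(x)$ with $0\le h\le1$. Then
\begin{align*}
\ln\langle F\rangle&=\ln\Xi[z(1-t+th)]-\ln\Xi[z]+a\int(h-1)\\
&=\sum_{n\ge1}\frac{z^n}{n!}\int dX\,U_n(X)\sum_{Y\ne\emptyset}w_Y\Big(\prod_Yh-1\Big)+a\int(h-1).
\end{align*}
We differentiate and use $F\,(\prod_Yh-1)=\nabla_YF$. Splitting $\nabla_Y=\nabla_y+(\nabla_Y-\nabla_y)$ gives Eq.~\eqref{russo}, by translation invariance and $\sum_{Y\ne\emptyset}w_Y=1-(1-t)^n$.

After integration in $t$ or $a$, both sides of each identity are integrals of $F$ against finite signed measures on configurations. By Eq.~\eqref{tree} these measures have finite moments of the particle number. Such measures are determined by their values on products, so the identities hold for all $F$ in the statement. The bound on $\dot w_Y$ holds because each of the $n$ independent choices contributes at most $2$.
\end{proof}

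The first term of Eq.~\eqref{russo} says that a Mayer cluster acts as one ideal particle, which is why the pressure appears. It remains to evaluate the effect of its size, contained in $\mathcal R_n$.

\section{Critical path analysis}
\label{sec:CPA}

In this section we prove Theorem~\ref{th1}. We choose the unit of length so that $p=6\eta_c/\pi$. An ideal gas of density $p$ then has critical distance $1$. In these units $b$ is the small parameter, $\phi$ is of order $b^3$, $z=p+O(b^3)$, $\Gamma=O(b^4)$, and the error allowed in Eq.~\eqref{main} is $O(b^5)$. We assume
\[
p/2\le tz+a\le2p,\qquad 0.4\le R\le0.6,
\]
with $b$ small and $L$ large.

We place a closed ball of radius $R$ at each point of $\omega$. We also fix two targets $E_\pm$. These are either the electrodes or two concentric spherical surfaces of radii $3$ and $H$, with $10\le H\le L/4$. Balls and targets are called objects. The configuration \emph{spans} if the targets lie in the same connected component of the union of the objects. Let $F$ be the indicator of spanning and $P(t,a,R)=\langle F\rangle$. A set $Y$ is \emph{pivotal} if $\nabla_YF=1$.

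For an object $v$, let $e_v(x)={\rm dist}(x,v)-R$ be its gap to a trial ball at $x$. This function is $1$-Lipschitz. Where $|e_v|\le0.2$ it has unit gradient and uniformly bounded second derivatives. If $\omega$ does not span, let $d_\pm(x)$ be the minimum of $e_v(x)$ over the objects in the component of $E_\pm$, and put
\[
\Delta(x)=\max\{d_-(x),d_+(x)\}.
\]
If $\omega$ spans, put $\Delta=\infty$. A point $x$ is pivotal exactly when $\Delta(x)\le0$. We define
\begin{equation}
I=\langle{\rm vol}\{\Delta\le0\}\rangle=\partial_aP,\qquad A(s)=\langle{\rm area}\{\Delta=s\}\rangle .
\end{equation}
All errors will be bounded by multiples of $I$, uniformly in $L$ and $H$. No information on critical behavior is then needed.

\subsection{Local rearrangements}

Divide the box into congruent cubic cells with side between $1/20$ and $1/10$. For a union $W$ of $m$ cells, let $\mathcal C(W)$ be the event that $\omega\setminus W$ does not span, but does so once balls are placed at all points of $W$. This event depends only on the particles outside $W$. It occurs whenever a finite subset of $W$ is pivotal.

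\begin{lemma}
\label{lem2}
The sum of $\Pr[\mathcal C(W)]$ over all translates of $W$ by the cell lattice is at most $C^mI$.
\end{lemma}

\begin{proof}
Let $W'$ be the union of the $m'\le Cm$ cells within distance $1$ of $W$. Each point is covered by at most $Cm$ translates of $W'$, so it suffices to show that
\begin{equation}
\label{local}
\Pr[\mathcal C(W)]\le C^m\int_{W'}\Pr[x\text{ is pivotal}]\,dx .
\end{equation}
We condition on all particles outside $W'$, and write $\omega_0=\omega\setminus W'$.

Call $S\subset W'$ \emph{good} if it has at most two points per cell, $\omega_0\cup S$ does not span, and $\omega_0\cup S\cup W$ spans. On $\mathcal C(W)$, take a spanning chain with the fewest balls among those centered in $(\omega\setminus W)\cup W$. It has at most two centers per cell, since three would allow a shortcut. Its centers in $W'\setminus W$ form a good subset of $\omega$.

For finite $S\subset W'$, let
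\[
q(S)=\sum_{S_1\subset S}(tz)^{|S_1|}a^{|S\setminus S_1|}e^{-\beta\,\mathcal U(S_1)},
\]
where $\mathcal U(S_1)$ is the energy of $S_1$, including its interaction with the outside fluid. Let $dS=\sum_k dx_1\cdots dx_k/k!$. The partition function of the fluid in $W'$ lies between $1$ and $e^{Kz|W'|}$, whatever particles are held fixed. Consequently:
\begin{itemize}
\item the conditional correlation function of $\omega$ at $S$ is at most $C^mq(S)$;
\item the conditional density of the event $\omega\cap W'=S$ is at least $C^{-m}q(S)$.
\end{itemize}
The first fact bounds the conditional probability of $\mathcal C(W)$ by $C^m\int_{\rm good}q(S)\,dS$.

Given a good $S$, choose a point $y_j$ in each cell of $W'$, inside the concentric cube of half the side and farther than $b$ from $S$. For small $b$, the volume available to each $y_j$ is at least $c$. The balls at $y_1,\dots,y_{m'}$ cover all balls centered in $W$, because the cell diameter is less than $R$. Hence some $y_j$ is pivotal for $\omega_0\cup S'$, where $S'=S\cup\{y_1,\dots,y_{j-1}\}$. The new points interact with nothing, so
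\[
q(S')=(tz+a)^{j-1}q(S)\ge C^{-m}q(S).
\]
We now integrate over $S$ and the $y_j$. A set $S'$ has at most $3m'$ points, so it arises from at most $8^{m'}$ splittings into old and new points. Therefore
\[
\int_{\rm good}q(S)\,dS\le C^m\int dS'\,q(S')\int_{W'}dx\;\mathbf 1[x\text{ is pivotal for }\omega_0\cup S'].
\]
The second fact turns this into Eq.~\eqref{local}.
\end{proof}

Call a point $x$ \emph{$\ell$-crowded} if at least two objects have $|e_v(x)|\le\ell$.

\begin{lemma}
\label{lem3}
Let $0\le s\le\ell\le1/10$.
\begin{enumerate}
\item[(a)] $A(s)\le CI$.
\item[(b)] The $\ell$-crowded part of $\{\Delta=s\}$ has mean area at most $C\ell I$.
\item[(c)] The part of $\{\Delta=0\}$ within $b$ of a fluid particle has mean area at most $Cb^3I$.
\item[(d)] $|A(s)-A(0)|\le CsI$ for $s\le1/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cell $W_0$, and let $W$ be the union of the cells within distance $2$ of it. If $\Delta(x)\le1/10$ for some $x\in W_0$, then $\mathcal C(W)$ occurs. Indeed, the balls centered in $W$ cover the ball of radius $R+1/10$ about $x$, which touches both components.

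Condition on the particles outside $W$. The set $\{\Delta=s\}$ lies in the union of the surfaces $\{e_v=s\}$. All particles relevant to (a)--(c) in $W_0$ lie in $W$, where the one- and two-point densities are bounded. The mean area of these surfaces in $W_0$ is therefore at most $C$.

Requiring a second particle in a shell of volume $O(\ell)$ about $x$ reduces this bound to $C\ell$. Requiring one within $b$ of $x$ reduces it to $Cb^3$. If the second object is a target, then $v$ is a ball and $x$ is confined to a part of $W_0$ of volume $O(\ell)$, which again gives $C\ell$. Multiplying by $\Pr[\mathcal C(W)]$ and summing over $W_0$ with Lemma~\ref{lem2} proves (a)--(c).

For (d), take a point of $\{\Delta=0\}$ that is not $2s$-crowded, and let $v$ be the object with $e_v=0$ there. The other objects in the component of $v$ have gap greater than $2s$, and the other component has gap less than $-2s$. Moving the point a distance $s$ along $\nabla e_v$ thus takes it to $\{\Delta=s\}$. This map is injective and changes areas by a factor $1+O(s)$. In the same way, the reverse move takes the points of $\{\Delta=s\}$ that are not $2s$-crowded into $\{\Delta=0\}$. Now (a) and (b) give (d).
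\end{proof}

\subsection{Derivatives of the spanning probability}

\begin{lemma}
\label{lem4}
With $A=A(0)$,
\begin{equation}
\label{dt}
\partial_tP=\dot p_tI+2t\Gamma A+O(b^5)I .
\end{equation}
Moreover, $P$ is Lipschitz in $R$, and for almost every $R$
\begin{equation}
\label{dR}
\partial_RP=(tz+a)A+O(b^3)I .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem1}. As $x$ ranges over a cell, the translates $x+Y$ of a set of at most $n$ points stay within $Cn$ cells. Lemma~\ref{lem2} then gives $\int dx\,\langle\nabla_{x+Y}F\rangle\le C^nI$. By Eq.~\eqref{tree}, $\sum_{n\ge3}|\mathcal R_n|\le Cb^6I$. The remaining term is
\begin{equation}
\label{R2}
\mathcal R_2=tz^2\int dy\,f(|y|)\int dx\,\langle\nabla_{\{x,x+y\}}F-\nabla_xF\rangle .
\end{equation}

Fix $\ell=|y|\le b$ and average over the direction of $y$. The two added balls overlap, so the pair is pivotal exactly when each of the two components is touched by one of them. The integrand therefore vanishes unless $0<\Delta(x)\le\ell$. In this layer $|\nabla\Delta|=1$ almost everywhere, so volumes are integrals of the areas of level sets. By Lemma~\ref{lem3}(b), the $\ell$-crowded points of the layer have mean volume $O(\ell^2)I$.

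At any other point of the layer, $\Delta(x)=e_v(x)$ for a single object $v$. The other component is already touched, and no other object in the component of $v$ is within reach. The pair is thus pivotal exactly when
\[
e_v(x+y)=\Delta(x)+y\cdot\nabla e_v(x)+O(\ell^2)\le0 .
\]
Since $y\cdot\nabla e_v$ is uniform on $[-\ell,\ell]$, this has probability $[\ell-\Delta(x)]/2\ell+O(\ell)$. By Lemma~\ref{lem3}(a) and (d), the angular average of the $x$ integral in Eq.~\eqref{R2} is
\[
\int_0^\ell\frac{\ell-s}{2\ell}A(s)\,ds+O(\ell^2)I=\frac\ell4A+O(\ell^2)I .
\]
Together with Eq.~\eqref{Gamma} and $\int|f|\,dy\le Cb^3$, this proves Eq.~\eqref{dt}.

For Eq.~\eqref{dR}, let $R^*(\omega)$ be the least radius at which $\omega$ spans, so that $P=\Pr[R^*\le R]$. Almost surely a single new contact forms at $R^*$. If it joins two balls, give each the weight $\theta=1/2$. If it joins a ball to a target, give that ball the weight $\theta=1$. All other balls have $\theta=0$. The weights add up to one, so Eq.~\eqref{GNZ} gives, for any $\psi$ supported in $[0.4,0.6]$,
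\[
\langle\psi(R^*)\rangle=\int dx\,\big\langle\kappa(x)\,\theta(x)\,\psi\big(R^*(\omega\cup x)\big)\big\rangle .
\]
Where $\theta(x)>0$, the function $R^*(\omega\cup x)$ is locally half the distance from $x$ to a particle, or the distance from $x$ to a target. In both cases its gradient has modulus $\theta(x)$. Its level set at height $R$ in this region consists of the points that create spanning exactly at radius $R$. For almost every $R$, this is $\{\Delta=0\}$ up to a set of zero area. By the coarea formula, $R^*$ has the density
\[
\Big\langle\int_{\{\Delta=0\}}\kappa\;d({\rm area})\Big\rangle .
\]
Lemma~\ref{lem3}(a) and (c) show that this density is bounded and has the form \eqref{dR}.
\end{proof}

\subsection{Comparison with the ideal gas}

Fix $t_1\in[1-b^5,1]$ and $R\in[0.45,0.55]$. For $0\le t\le t_1$, consider the two paths
\begin{equation}
a_\pm(t)=p_{t_1}-p_t\pm C_1b^5(t_1-t),\qquad R(t)=R+(t_1^2-t^2)\,\Gamma/p .
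\end{equation}
For small $b$, we have $a_\pm\ge0$ and $tz+a_\pm=p+O(b^3)$. By Lemma~\ref{lem4}, the terms in $\dot p_tI$ and in $\Gamma A$ cancel along the paths, leaving
\begin{equation}
\frac{d}{dt}P\big(t,a_\pm(t),R(t)\big)=\big[\mp C_1+O(1)\big]b^5I .
\end{equation}
The $O(1)$ term is bounded independently of $C_1$ once $C_1b^2\le1$. For large $C_1$ the derivative therefore has a definite sign.

To justify the chain rule, note that $P$ is smooth in $(t,a)$ and jointly Lipschitz in all three variables. The computation thus holds for almost every $(t,R)$. Monotonicity in $t$ follows for almost every $R$, and then for all $R$ by continuity.

At $t=t_1$ there is no ideal gas, and at $t=0$ there is nothing else. Since $p_{t_1}=p+O(b^5)$, and $P(0,a,R)$ increases with $a$ and $R$, we obtain
\begin{equation}
\label{compare}
P\Big(0,\,p-Cb^5,\,R+\frac\Gamma p-Cb^5\Big)\le P(t_1,0,R)\le P\Big(0,\,p+Cb^5,\,R+\frac\Gamma p+Cb^5\Big).
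\end{equation}
The ideal gases in Eq.~\eqref{compare} have critical distance $1+O(b^5)$. Set
\[
r_\pm=1-2\Gamma/p\pm C_2b^5
\]
with $C_2$ large. In the original units these lengths have the form \eqref{main}. The lower comparison gas is then strictly supercritical at $2R=r_+$, and the upper one is strictly subcritical at $2R=r_-$.

Take spherical targets and $t_1=1$. Let $L\to\infty$ and then $H\to\infty$. An infinite cluster meets the inner sphere with positive probability at $r_+$, and with probability zero at $r_-$. By translation invariance, $r_-\le r_c\le r_+$.

\subsection{From spanning to conduction}

In this subsection constants may depend on $\phi$ and on the potential, but not on $L$ or $\xi$.

For the lower bound in Eq.~\eqref{cpa}, take the electrodes as targets, $2R=r_+$, and $t_1=1-b^5$. By Eq.~\eqref{compare} and fact (iii), $1-P(t_1,0,R)\le e^{-cL^2}$. Let $N$ be the largest number of particle-disjoint spanning chains in the whole fluid. By Menger's theorem, the removal of some $N$ particles destroys spanning. These are all insulating with probability $b^{5N}$. Hence
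\[
\Pr[N\le j]\le b^{-5j}e^{-cL^2},
\]
and $N\ge c'L^2$ with probability tending to one. A chain of $n_i$ particles has at most $2n_i$ bonds, each of conductance at least $g(r_+)$. The hard core gives $\sum_in_i\le CL^3$. Discarding all other bonds,
\[
G\ge g(r_+)\sum_{i=1}^N\frac1{2n_i}\ge\frac{g(r_+)N^2}{2\sum_in_i}\ge c\,g(r_+)L .
\]

For the upper bound, take $2R=r_-$ and $t_1=1$. Let $\ell_x$ be the diameter of the set of centers in the cluster of particle $x$. By Eq.~\eqref{compare} with spherical targets and fact (ii), the probability that a given unit ball contains a particle with $\ell_x\ge2H+2$ is at most $Ce^{-cH}$. A unit ball holds a bounded number of particles, so
\[
\Big\langle\sum_x(1+\ell_x)^2\Big\rangle\le CL^3 .
\]
Also, all $\ell_x\le L/4$ except on an event of probability at most $CL^3e^{-cL}$. That event does not contribute as $L\to\infty$, because $G\le g(0)|\omega|$.

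Outside it, we choose a trial potential that is constant on each cluster. A cluster that comes within $r_-$ of an electrode receives the potential of that electrode. Any other cluster receives the value of $2\,{\rm dist}(x,E_-)/L$ at one of its members. Bonds of length at most $r_-$ then dissipate nothing. Across a longer bond the drop is at most $C(1+r_{vv'}+\ell_v+\ell_{v'})/L$, with $\ell_v=0$ for an electrode. By the hard core, the sum of $g(r_{xv})(1+r_{xv})^2$ over the longer bonds of one particle is at most $Cg(r_-)$ for $\xi\le D$. Equation~\eqref{G} gives
\[
G\le Cg(r_-)L^{-2}\sum_x(1+\ell_x)^2,
\]
whose mean is at most $Cg(r_-)L$. This completes the proof of Theorem~\ref{th1}.

\section{Fixed tunneling length}
\label{sec:fixed}

We now prove Theorem~\ref{th2} by applying Lemma~\ref{lem1} to $G$ itself. Let $k=2/\xi$. Let $Q_x(\omega)$ be the power dissipated in the bonds of particle $x$, so that $\sum_xQ_x\le2G$. Equation~\eqref{G} gives two inequalities:
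\begin{align}
Q_x(\omega\cup x)&\le G(\omega\cup x)-G(\omega),\label{Q1}\\
0\le G(\omega\cup Y)-G(\omega)&\le|Y|\,e^{k\ell}Q_x(\omega)\qquad\text{if }x\in\omega\text{ and }Y\text{ lies within }\ell\text{ of }x.\label{Q2}
\end{align}
For the first, use the true potential of $\omega\cup x$ as a trial potential for $\omega$. For the second, give all points of $Y$ the potential of $x$, and note that their conductances are at most $e^{k\ell}$ times those of $x$.

We follow the path $a=p_1-p_t$, on which $tz+a=z[1+O(zb^3)]$. Let
\[
J=\int dx\,\langle Q_x(\omega\cup x)\rangle .
\]
Three cases contribute to $J$.
\begin{itemize}
\item No fluid particle lies within $b$ of $x$. By Eq.~\eqref{GNZ} this contributes at most $2\langle G\rangle/(tz+a)$.
\item An insulating particle lies within $b$ of $x$. Such a particle does not affect $Q_x$, so the insertion identity for insulating particles bounds this contribution by $Czb^3J$.
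\item A conducting particle $y$ lies within $b$ of $x$. Then $Q_x(\omega\cup x)\le e^{kb}Q_y(\omega)$ by Eqs.~\eqref{Q1} and \eqref{Q2}. This contributes at most $Cb^3e^{kb}\langle G\rangle$.
\end{itemize}
Hence $zJ\le C\langle G\rangle$ when $zb^3e^{kb}$ is small.

Along the path, the first term of Eq.~\eqref{russo} is canceled by the change of $a$. A Mayer cluster of $n$ points has diameter at most $(n-1)b$. Equations~\eqref{tree} and \eqref{Q2} therefore give
\begin{equation}
\Big|\frac{d\langle G\rangle}{dt}\Big|\le zJ\sum_{n\ge2}2n^2\big(Czb^3e^{kb}\big)^{n-1}\le C\phi\,e^{kb}\langle G\rangle .
\end{equation}
Integrating from $t=0$ to $1$ compares the fluid with the ideal gas of density $p_1$. Since $p_1-p$ is exponentially small in $L$ and $G\le g(0)|\omega|$, we may replace $p_1$ by $p$ in the limit. This proves Eq.~\eqref{pressure}.

To deduce Eq.~\eqref{sign}, we need to know that a dilute ideal gas is very sensitive to its density.

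\begin{lemma}
\label{lem5}
For every $\Lambda>0$, if $\rho\le\rho'$ and $\rho'\xi^3$ is small enough, then $\sigma_{\rm id}(\rho')\ge(\rho'/\rho)^{\Lambda/3}\sigma_{\rm id}(\rho)$.
\end{lemma}

\begin{proof}
We drop the common factor $e^{kD}$ from the conductances. A linear trial potential and fact (iii) show that $\langle G\rangle/L$ stays bounded away from infinity and from zero. Equation~\eqref{G} gives $-\partial_k\ln\langle G\rangle=\bar r$, the mean bond length weighted by dissipated power. We claim that $k\bar r\ge\Lambda$ when $\rho/k^3$ is small and $L$ is large.

Suppose $k\bar r<\Lambda$, and let $s=2\Lambda/k$. Bonds longer than $s$ then dissipate less than $\langle G\rangle/2$ on average. By Eqs.~\eqref{GNZ}, \eqref{Q1}, and \eqref{Q2}, the shorter bonds between particles dissipate at most
\[
\rho^2\int dx\int_{|y-x|\le s}dy\;e^{ks}\langle Q_x(\omega\cup x)\rangle\le C\rho s^3e^{ks}\langle G\rangle .
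\]
For a particle $x$ within $s$ of an electrode $E$, we use Eq.~\eqref{Q1} and give $x$ the potential of $E$. This yields
\[
Q_x(\omega\cup x)\le\sum_{y\in\omega}e^{-k|x-y|}(V_y-V_E)^2+e^{-k(L/2-s)},
\]
where $V$ is the true potential of $\omega$. The integral of $e^{-k|x-y|}$ over such $x$ is at most $Csk^{-2}e^{ks}(1+kr_{yE})e^{-kr_{yE}}$. The short bonds to the electrodes thus dissipate at most
\[
C\rho sk^{-2}e^{ks}(1+k\bar r)\langle G\rangle+o(1)
\]
as $L\to\infty$. Both short-bond contributions are below $\langle G\rangle/4$ if $\rho/k^3$ is small. This is a contradiction, and the claim follows, uniformly for $k$ in compact intervals.

Now let $\alpha=(\rho'/\rho)^{1/3}$. Dilating all lengths by $\alpha$ and integrating the claim from $k/\alpha$ to $k$ gives
\[
\langle G\rangle(\rho',k,L)=\langle G\rangle(\rho,k/\alpha,\alpha L)\ge\alpha^\Lambda\langle G\rangle(\rho,k,\alpha L).
\]
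Divide by $L$ and let $L\to\infty$.
\end{proof}

For the two fluids of Theorem~\ref{th2}, $\ln(p'/p)=(B_2'-B_2)\rho+O(\phi^2)$. Equation~\eqref{pressure} and Lemma~\ref{lem5} give, for every $\Lambda$ and all small enough $\phi$,
\[
\ln(\sigma'/\sigma)\ge\frac\Lambda3\big[(B_2'-B_2)\rho+O(\phi^2)\big]-O(\phi),
\]
where the last term depends on $\xi$ but not on $\Lambda$. Since $\Lambda$ is arbitrary, Eq.~\eqref{sign} follows.

\section{Conclusions}

We have shown that a dilute composite of interacting colloids conducts like an ideal gas at the same osmotic pressure. At short tunneling lengths, the next correction is a shift of the critical distance by $-2\gamma/\Pi$. Stickiness therefore governs the leading effect of the interaction at low density, and we have obtained its exact coefficient. Since attraction reduces the pressure, it lowers the conductivity in this regime, contrary to the effective medium prediction. The enhancement found in Ref.~\onlinecite{Nigro} cannot persist down to $\phi=0$.

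The results have three limitations. We have not estimated $\phi_0$, and our constants are not uniform in the adhesive limit $\lambda\to1$ at fixed $\tau$. The two theorems cover the two orders of the limits $\xi\to0$ and $\phi\to0$, but not every joint limit. The dense regime, in which the critical bonds lie inside the well, is outside the reach of the method.

The reversal should be easiest to observe with small fillers, for which tunneling across gaps comparable to $D$ still exceeds the conduction of the matrix. In such composites, Eq.~\eqref{thermo} relates the conductivity to two equilibrium properties of the dispersion that can be determined independently.

\end{document}
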